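\documentclass[journal,final,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\indent Remark}
\theoremstyle{definition}
\newtheorem{example}{\indent Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Height}{\mathsf{h}}
\newcommand{\Support}{\mathsf{Supp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Int}[1]{{\left[{#1}\right\rangle}}
\newcommand{\blda}{\bm{a}}
\newcommand{\bldc}{\bm{c}}
\newcommand{\blde}{\bm{e}}
\newcommand{\bldg}{\bm{g}}
\newcommand{\bldu}{\bm{u}}
\newcommand{\bldv}{\bm{v}}
\newcommand{\bldx}{\bm{x}}
\newcommand{\tldg}{\tilde{\bm{g}}}

\begin{document}

\title{A Short Proof of the Combinatorial Characterization of
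       the Height Profile of Analog Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ability of a linear $[n,k,d]$ code over $\R$ to separate large
errors from small noise is measured by its height profile.
Roth, Zhu, Yuan, Siegel, and Jiang recently expressed each finite entry
of this profile in two ways: as a maximum over finitely many codewords,
and as a finite max--min. The two characterizations were proved
separately, the second by way of linear programming duality.
In this work, both are obtained at once, for all codes, from a single
basis exchange and a single chain of inequalities.
The proof also shows that one explicit list of at most
$(n-k)\binom{n}{k}$ codewords attains all the finite entries of
the profile.
\end{abstract}

\begin{IEEEkeywords}
Analog error-correcting codes, height profile, information sets,
linear codes over the real field, vector--matrix multiplication.
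\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

When a vector is multiplied by a matrix on an analog device, every entry
of the result is slightly inaccurate, and a few entries may be grossly
wrong. Roth~\cite{Roth} proposed to protect this computation by adding
redundancy, so that the exact product lies in a linear $[n,k,d]$ code
$\code$ over $\R$. Deviations of size at most $\delta$ are accepted as
noise, while those exceeding $\Delta$ must be caught. A decoder that
locates $\tau$ large errors and detects $\tau + \sigma$ of them exists
precisely when
\[
\Delta/\delta \ge 2 \, \Height_{2\tau+\sigma}(\code) + 2 ,
\]
where $(\Height_m(\code))_m$ is the \emph{height profile} of $\code$.
Our subject is the main result of Roth, Zhu, Yuan, Siegel, and
Jiang~\cite[Theorems~5 and~8]{RZYSJ}, which gives finite formulas for
this profile. We present a simpler proof of these formulas.

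Our notation follows~\cite{RZYSJ}. We write $\Int{\ell:n}$ for
$\{ \ell, \ldots, n{-}1 \}$ and $\Int{n}$ for $\Int{0:n}$.
The complement of $\II$ in $\Int{n}$ is $\overline{\II}$.
For a matrix or a row vector $M$, keeping only the columns with indexes
in $\II$ gives $(M)_\II$, and $[M]_i$ is the row with index $i$.
When $(M)_\II$ is invertible, the rows of $(M)_\II^{-1}$ are indexed by
$\II$. The support of a vector $\bldx$ is $\Support(\bldx)$, and
$\sgn(\bldx)$ is the vector of the signs of its entries.

For $\bldx \in \R^n$, let
$|\bldx|_{(0)} \ge |\bldx|_{(1)} \ge \cdots \ge |\bldx|_{(n-1)}$
be the sorted magnitudes of its entries. The \emph{$m$-height} of
a nonzero vector $\bldx$ and that of a code $\code$ are
\[
\Height_m(\bldx) = \frac{\| \bldx \|_\infty}{|\bldx|_{(m)}}
\quad \textrm{and} \quad
\Height_m(\code) = \sup_{\bldx \in \code \setminus \{ \bm{0} \}}
\Height_m(\bldx) ,
\]
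with a zero denominator giving $\infty$. A codeword that attains the
supremum is \emph{$m$-extremal} (the existence of one will come out of
the proof). Since $\Height_0(\code) = 1$, and
$\Height_m(\code) = \infty$ for $m \ge d$, the range of interest is
$m \in \Int{1:d}$. In this range, $|\bldx|_{(m)} > 0$ for all nonzero
codewords $\bldx$.

Throughout, $\code$ is a linear $[n,k,d]$ code over $\R$ with $k > 0$
and redundancy $r = n-k$, and
$G = (\bldg_0 \; \bldg_1 \; \ldots \; \bldg_{n-1})$ is an arbitrary
$k \times n$ generator matrix of $\code$. An \emph{information set} is
a $k$-subset $\II \subseteq \Int{n}$ for which $(G)_\II$ is invertible,
and $\Upsilon(\code)$ is the collection of these sets. A codeword
$\bldx$ is recovered from its entries on an information set $\II$ by
\begin{equation}
\label{eq:recover}
x_i = (\bldx)_\II \, (G)_\II^{-1} \bldg_i , \quad i \in \Int{n} .
\end{equation}
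For $\cS \subseteq \Int{n}$ we put
\[
\Upsilon_\cS = \left\{ \II \in \Upsilon(\code) \,:\,
\II \subseteq \overline{\cS} \right\} .
\]
If $|\cS| < d$ then no nonzero codeword vanishes on $\overline{\cS}$;
thus $(G)_{\overline{\cS}}$ has rank $k$ and $\Upsilon_\cS$ is nonempty.

The computation of $m$-heights by linear programming goes back to
Jiang~\cite{Jiang}. In~\cite{RZYSJ}, the finite formulas are reached
along two routes. The primal formulas (Theorem~5 there) rest on
a deformation of an $m$-extremal codeword, analyzed in two cases
(Lemma~4). For the dual formulas (Theorem~8), the $m$-height is recast
as a family of linear programs (Theorem~1), the duality theorem is
invoked (Theorem~2), and the dual optimum is shown to be supported on
independent columns (Lemma~7); the last step uses either the fundamental
theorem of linear programming or a lemma on weighted medians (Lemma~6).
Subsequent work gave geometric derivations for particular code
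families~\cite{ZYRSJ} and, for $m = 2$, a derivation of the dual program
from the separating hyperplane theorem~\cite[\S III]{JLHH}.

We instead minimize over the finite set $\Upsilon_\cS$ from the outset.
In Section~\ref{sec:sign}, we show by one basis exchange that the signs
at a minimizer define a codeword that is bounded by $1$ outside $\cS$.
In Section~\ref{sec:combinatorial}, this one codeword is seen to settle
the primal and the dual formulas together. These two sections use only
elementary linear algebra and rely on no cited result.
Section~\ref{sec:consequences}, which is not needed for the proof,
recovers the linear programming characterizations and the geometric
conditions of~\cite{RZYSJ} as corollaries.

The closest precursor of our argument is the duality-free treatment of
MDS codes at $m = r$ in~\cite[Appendix]{RZYSJ}. In that case
$\overline{\cS}$ is itself an information set, so there is nothing to
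minimize. Lemma~\ref{lem:exchange} below is the step that extends this
treatment to all codes and all $m \in \Int{1:d}$.

\section{Sign codewords}
\label{sec:sign}

We would like to take the signs of the entries of
$(G)_\II^{-1} \bldg_i$, but some of these entries may be zero.
We therefore fix, for each $i \in \Int{n}$, a column vector
$\tldg_i \in \R^k$ with the following property: for every
$\II \in \Upsilon(\code)$ that does not contain $i$,
\begin{itemize}
\item[$(*)$]
$(G)_\II^{-1} \tldg_i$ has no zero entries, and it agrees in sign with
$(G)_\II^{-1} \bldg_i$ wherever the latter is nonzero.
\end{itemize}
Such a vector exists, since the second condition holds throughout
a neighborhood of $\bldg_i$ and the first excludes only finitely many
hyperplanes.

For $\II \in \Upsilon(\code)$ and $i \in \overline{\II}$, the
\emph{sign codeword} of $(\II,i)$ is the unique $\bldc \in \code$ with
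\[
(\bldc)_\II = \sgn \bigl( (G)_\II^{-1} \tldg_i \bigr)^\top
\in \{ \pm 1 \}^k .
\]
By~(\ref{eq:recover}) and~$(*)$, it satisfies
\begin{equation}
\label{eq:ci}
c_i = \bigl\| (G)_\II^{-1} \bldg_i \bigr\|_1 .
\end{equation}

For MDS codes, these codewords appear in~\cite[Corollary~9]{RZYSJ},
where they are obtained from the dual formula by complementary
slackness. The tools by which we reverse this order are classical.
The passage from $\bldg_i$ to $\tldg_i$ is the perturbation device of
Charnes~\cite{Charnes}, which Forsgren and Wright~\cite{FW} used in an
elementary proof of the optimality conditions of linear programming.
The exchange in the next proof is a pivot of the simplex
method~\cite{Dantzig}, in the form that it takes for $L_1$
problems~\cite{BR}.

\begin{lemma}
\label{lem:exchange}
Given $\cS \subseteq \Int{n}$ with $|\cS| < d$ and $i \in \cS$, let
$\II$ minimize $\bigl\| (G)_\II^{-1} \tldg_i \bigr\|_1$ over
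$\Upsilon_\cS$. Then the sign codeword $\bldc$ of $(\II,i)$ satisfies
\[
|c_\ell| \le 1 \quad \textrm{for all } \ell \in \overline{\cS} .
\]
\end{lemma}

\begin{proof}
Write $\blde = (G)_\II^{-1} \tldg_i$ and
$\bldu = \sgn(\blde)^\top = (\bldc)_\II$. Suppose that $|c_\ell| > 1$
for some $\ell \in \overline{\cS}$; necessarily $\ell \notin \II$.
Put $s = \sgn(c_\ell)$ and $\blda = s \, (G)_\II^{-1} \bldg_\ell$, so
that $\bldu \, \blda = |c_\ell|$ by~(\ref{eq:recover}).
For every real $t$,
\begin{equation}
\label{eq:expansion}
\tldg_i = (G)_\II \, (\blde - t \blda) + t s \, \bldg_\ell .
\end{equation}
As $\bldu \, \blda > 0$, some of the ratios $e_j/a_j$,
$j \in \Support(\blda)$, are positive. Let $t = e_p/a_p$ be the smallest
positive one. Then $\blde - t \blda$ vanishes at position $p$, and each
of its nonzero entries has the same sign as in $\blde$.

Since $a_p \ne 0$, the set
$\II' = (\II \setminus \{ p \}) \cup \{ \ell \}$ belongs to
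$\Upsilon_\cS$, and~(\ref{eq:expansion}) is the expansion of $\tldg_i$
in the columns of $(G)_{\II'}$. Therefore,
\begin{align*}
\bigl\| (G)_{\II'}^{-1} \tldg_i \bigr\|_1
& = \bldu \, (\blde - t \blda) + t \\
& = \| \blde \|_1 - t \, (|c_\ell| - 1) \; < \; \| \blde \|_1 ,
\end{align*}
contrary to the choice of $\II$.
\end{proof}

\section{Combinatorial characterization of the height}
\label{sec:combinatorial}

Parts~(i) and~(ii) of the next theorem are Theorems~5 and~8
of~\cite{RZYSJ}, respectively. Part~(iii) sharpens~(\ref{eq:primal1}).

\begin{theorem}
\label{thm:main}
The following statements hold for each $m \in \Int{1:d}$.

(i) (Primal characterization.)
\begin{align}
\label{eq:primal1}
\Height_m(\code)
& = \max_{\II \in \Upsilon(\code)} \; \max_{\bldu \in \{ \pm 1 \}^k}
\Height_m \bigl( \bldu \, (G)_\II^{-1} G \bigr) \\
\label{eq:primal2}
& = \max_{(\II,\bldu)} \,
\bigl\| \bldu \, (G)_\II^{-1} (G)_{\overline{\II}} \bigr\|_\infty .
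\end{align}
The last maximum is over the pairs
$(\II,\bldu) \in \Upsilon(\code) \times \{ \pm 1 \}^k$ for which at most
$m$ entries of $\bldu \, (G)_\II^{-1} (G)_{\overline{\II}}$ have
magnitude above $1$ and at most $n-m-1$ have magnitude below $1$.

(ii) (Dual characterization.) With $\cS$ running through the $m$-subsets
of $\Int{n}$, and with $H$ any $r \times n$ parity-check matrix of
$\code$,
\begin{align}
\label{eq:dual1}
\Height_m(\code)
& = \max_\cS \, \max_{i \in \cS} \, \min_{\II \in \Upsilon_\cS}
\bigl\| (G)_\II^{-1} \bldg_i \bigr\|_1 \\
\label{eq:dual2}
& = \max_\cS \, \max_{i \in \cS}
\min_{\substack{\JJ \in \Upsilon(\code^\perp) : \\ \JJ \supseteq \cS}}
\bigl\| [ (H)_\JJ^{-1} ]_i \, (H)_{\overline{\JJ}} \bigr\|_1 .
\end{align}

(iii) At least one of the sign codewords is $m$-extremal.
\end{theorem}

\begin{proof}
Denote the right-hand side of~(\ref{eq:dual1}) by $\mu$.
Given a nonzero codeword $\bldx$, let $\cS$ index $m$ of its entries of
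largest magnitude, and let $i \in \cS$ be such that
$|x_i| = \| \bldx \|_\infty$. For every $\II \in \Upsilon_\cS$ we get
from~(\ref{eq:recover}) that
\[
\| \bldx \|_\infty
\le |\bldx|_{(m)} \cdot \bigl\| (G)_\II^{-1} \bldg_i \bigr\|_1 .
\]
Thus $\Height_m(\bldx) \le \mu$, and so $\Height_m(\code) \le \mu$.

Now let $(\cS,i)$ attain the maximum in~(\ref{eq:dual1}), and take $\II$
and $\bldc$ from Lemma~\ref{lem:exchange}. By the lemma,
$|\bldc|_{(m)} \le 1$. Recalling that $i \in \overline{\II}$, we obtain
\begin{equation}
\label{eq:chain}
\begin{split}
\mu
& \le \bigl\| (G)_\II^{-1} \bldg_i \bigr\|_1
\stackrel{\textrm{(\ref{eq:ci})}}{=} c_i
\le \| (\bldc)_{\overline{\II}} \|_\infty \\
& \le \| \bldc \|_\infty
\le \Height_m(\bldc) \le \Height_m(\code) \le \mu ,
\end{split}
\end{equation}
so equality holds throughout. This proves~(\ref{eq:dual1}) and~(iii).
It also proves~(\ref{eq:primal1}), where the maximum is taken over a set
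of nonzero codewords that includes $\bldc$.

The two conditions on $(\II,\bldu)$ in~(\ref{eq:primal2}) say that the
codeword $\bldx = \bldu \, (G)_\II^{-1} G$ has $|\bldx|_{(m)} \le 1$ and
$|\bldx|_{(m)} \ge 1$, respectively. Together they are equivalent to
$\| \bldx \|_\infty = \Height_m(\bldx)$. Hence no term
in~(\ref{eq:primal2}) exceeds $\Height_m(\code)$ and, by the equalities
in~(\ref{eq:chain}), the codeword $\bldc$ contributes a term that
equals $\Height_m(\code)$.

Finally, (\ref{eq:dual2}) is~(\ref{eq:dual1}) rewritten term by term.
For a $k$-subset $\II$ and $\JJ = \overline{\II}$, each of $(G)_\II$ and
$(H)_\JJ$ is singular exactly when some nonzero codeword vanishes on
$\II$. When they are nonsingular, $H G^\top = 0$ yields
$(H)_\JJ^{-1} (H)_\II = -\bigl( (G)_\II^{-1} (G)_\JJ \bigr)^\top$,
whose row $i \in \JJ$ is $-\bigl( (G)_\II^{-1} \bldg_i \bigr)^\top$.
\end{proof}

\begin{remark}
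\label{rem:count}
There are at most $r \binom{n}{k}$ sign codewords, and they do not depend
on $m$. By part~(iii), one pass through them gives $\Height_m(\code)$ for
all $m \in \Int{1:d}$. In comparison, the term counts in~\cite{RZYSJ}
are $2^{k-1} \binom{n}{k}$ for~(\ref{eq:primal1}) and
\[
m \binom{r}{m} \binom{n}{r} = \binom{r-1}{m-1} \cdot r \binom{n}{k}
\]
for~(\ref{eq:dual1}) at a single $m$. (Indexing candidate optima by
bases, rather than by the discarded constraints, is a known idea in
optimization with few violated constraints~\cite{Matousek}.)\qed
\end{remark}

\begin{remark}
\label{rem:lexicographic}
The vectors $\tldg_i$ need not be computed. For all sufficiently small
$\varepsilon > 0$, the choice
$\tldg_i = \bldg_i +
(\varepsilon \; \varepsilon^2 \; \ldots \; \varepsilon^k)^\top$
satisfies~$(*)$, and the entry $c_j$, $j \in \II$, of the sign codeword
is then the sign of the first nonzero entry in row $j$ of
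\[
\bigl( \, (G)_\II^{-1} \bldg_i \;\big|\; (G)_\II^{-1} \, \bigr) .
\]
This is the lexicographic rule of~\cite{DOW}. If $\code$ is MDS, then any
$k$ columns of $G$ are independent, so $(*)$ already holds for
$\tldg_i = \bldg_i$. With that choice, (\ref{eq:chain})
gives~\cite[Corollary~9]{RZYSJ}.\qed
\end{remark}

\begin{example}
\label{ex:tie}
To see what the perturbation does when the code is not MDS, take $m = 1$
and the $[4,2,2]$ code generated by
\[
G = \begin{pmatrix} 3 & 1 & 0 & 0 \\ 0 & 0 & 1 & 2 \end{pmatrix} .
\]
Its codewords are $(3a \;\, a \;\, b \;\, 2b)$, so
$\Height_1(\code) = 3$. For $\cS = \{ 0 \}$ and $i = 0$, the two members
$\{ 1,2 \}$ and $\{ 1,3 \}$ of $\Upsilon_\cS$ tie in~(\ref{eq:dual1}) at
the value $3$. However, every codeword with entries $\pm 1$ on
$\{ 1,2 \}$ has $1$-height only $3/2$. With
$\tldg_0 = (3 \;\, \varepsilon)^\top$, the two norms become
$3 + \varepsilon$ and $3 + \varepsilon/2$. Lemma~\ref{lem:exchange}
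therefore selects $\{ 1,3 \}$, whose sign codeword
$(3 \;\, 1 \;\, \frac{1}{2} \;\, 1)$ is $1$-extremal.\qed
\end{example}

\section{Linear programs and extremal codewords}
\label{sec:consequences}

In this section, $m$ is in $\Int{1:d}$ and $\cS$ stands for an $m$-subset
of $\Int{n}$. We begin with the two characterizations that serve as the
starting point in~\cite{RZYSJ}.

\begin{corollary}[{\cite[Theorems~1 and~2]{RZYSJ}}]
\label{cor:LP}
\begin{align*}
\Height_m(\code)
& = \max_\cS \, \max \bigl\{ \| \bldx \|_\infty :
\bldx \in \code, \; \| (\bldx)_{\overline{\cS}} \|_\infty \le 1 \bigr\}
\\
& = \max_\cS \, \max_{i \in \cS} \, \min \bigl\{ \| \blde \|_1 :
(G)_{\overline{\cS}} \, \blde = \bldg_i \bigr\} .
\end{align*}
\end{corollary}

\begin{proof}
Each nonzero $\bldx$ in the first line has
$\| \bldx \|_\infty \le \Height_m(\bldx) \le \Height_m(\code)$, with
equality for the codeword $\bldc$ in~(\ref{eq:chain}).

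For the second line, fix any $(\cS,i)$ and take $\II$ and $\bldc$ from
Lemma~\ref{lem:exchange}. Every solution $\blde \in \R^{n-m}$ of
$(G)_{\overline{\cS}} \, \blde = \bldg_i$ satisfies
\[
\| \blde \|_1 \ge (\bldc)_{\overline{\cS}} \, \blde = c_i
\stackrel{\textrm{(\ref{eq:ci})}}{=}
\bigl\| (G)_\II^{-1} \bldg_i \bigr\|_1 .
\]
Conversely, each vector $(G)_{\II'}^{-1} \bldg_i$ with
$\II' \in \Upsilon_\cS$ becomes a solution when padded with zeroes.
The inner minimum thus coincides with the one in~(\ref{eq:dual1}).
\end{proof}

The next corollary contains the necessary condition
of~\cite[Lemma~3]{RZYSJ}. Here $d^\perp$ is the minimum distance of
$\code^\perp$.

\begin{corollary}
\label{cor:structure}
Let $\bldx$ be an $m$-extremal codeword, and let $\cS$ index $m$ of its
entries of largest magnitude. Among the columns $\bldg_j$ with
$j \in \overline{\cS}$ and $|x_j| = |\bldx|_{(m)}$, at least
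$d^\perp - 1$ are linearly independent.
\end{corollary}

\begin{proof}
Scale $\bldx$ so that $|\bldx|_{(m)} = 1$, and pick $i \in \cS$ with
$|x_i| = \Height_m(\code)$. Take $\II$ and $\bldc$ from
Lemma~\ref{lem:exchange} and write $\blde = (G)_\II^{-1} \bldg_i$. Then
\[
|x_i| = | (\bldx)_\II \, \blde | \le \| \blde \|_1 = c_i
\le \Height_m(\bldc) \le |x_i| ,
\]
which forces $|x_j| = 1$ for all $j \in \Support(\blde) \subseteq \II$.
The columns indexed by $\Support(\blde)$ are independent and become
dependent when $\bldg_i$ is added, so
$|\Support(\blde)| + 1 \ge d^\perp$.
\end{proof}

\begin{remark}
\label{rem:spherical}
Suppose that the columns of $G$ have unit $L_2$ norm. For a codeword
$\bldx = \bldv G$ and $j \in \Support(\bldx)$,
\[
\bigl\| \bldv^\top - \sgn(x_j) \, \bldg_j \bigr\|_2^2
= \| \bldv \|_2^2 + 1 - 2 |x_j| .
\]
By Corollary~\ref{cor:structure}, whenever $\bldx$ is $m$-extremal,
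$\bldv$ lies at the same distance from $d^\perp - 1$ linearly independent
points among the $\pm \bldg_j$. By Theorem~\ref{thm:main}(iii), for some
$m$-extremal codeword there are $k$ such points. These are the two parts
of~\cite[Theorem~13]{RZYSJ}.\qed
\end{remark}

\end{document}
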